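\documentclass{amsart}
\usepackage{amssymb,amsmath}
\def\bbbc{{\mathbb C}}
\def\bbbp{{\mathbb P}}
\def\bbbq{{\mathbb Q}}
\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cI{{\mathcal I}}
\def\cO{{\mathcal O}}
\def\cW{{\mathcal W}}
\def\fm{{\mathfrak m}}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Projan}{Projan}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Der}{Der}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{sit}[theorem]{}

\begin{document}

\title{Contact and Jacobi Structures on Isolated Singularities}
\author{Claude}
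\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the normal isolated singularities whose smooth part carries a contact distribution, with no condition on the contact line bundle. Such a singularity is a cyclic quotient, or it has a canonical small modification which is a contact orbifold outside finitely many hyperbolic curves. We also classify the isolated Gorenstein singularities of dimension $2r+1\ge5$ with a Jacobi structure of maximal rank, for instance a Poisson structure of corank one. They are the varieties of pairs $(M,t)$, where $M$ is a square matrix of size $r+1$, of rank at most one and of trace $t^k$.
\end{abstract}

\maketitle

\section{Introduction}

Let $(V,0)$ be a normal isolated singularity of dimension $n=2r+1\ge3$, and put $U:=V\setminus\{0\}$. Looking for an odd-dimensional counterpart of the symplectic singularities of Beauville \cite{Be}, Campana and Flenner \cite{CF} showed that $V$ is smooth as soon as $U$ carries a contact \emph{form}. Two natural counterparts are not covered by their theorem. Both have singular examples, and we determine the structure of these examples.

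The first is a \emph{contact structure} on $U$, that is, a line subbundle $\cA\subseteq\Omega^1_U$ whose local generators $\eta$ are contact forms. Then $\cA^{r+1}\cong\omega_U$, but $V$ need not be $\bbbq$-Gorenstein, rational or Cohen--Macaulay.

\begin{theorem}\label{A}
Assume that $U$ carries a contact structure. Then the algebra $\bigoplus_{m\ge0}\omega_V^{[m]}$ is finitely generated. Let $g:Y\to V$ be its $\Projan$ and $S:=g^{-1}(0)$.
\begin{enumerate}
\item Each germ of $Y$ is a quotient of $(\bbbc\times W,\,dz+\lambda)$ by a finite cyclic group. Here $(W,d\lambda)$ is a smooth symplectic germ or an isolated symplectic singularity.
\item The components of $S$ of dimension $\ge2$ are isotropic. In particular $\dim S\le r$.
\item The points at which $W$ is singular form finitely many disjoint smooth compact curves, and these are hyperbolic as orbifolds.
\item If $S$ is a point, then $(V,0)$ is a cyclic quotient singularity of type $\frac1m(1,a_1,1-a_1,\dots,a_r,1-a_r)$ with $m\ge 1$. This happens if and only if $H^2(U,\bbbq)=0$.
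\end{enumerate}
\end{theorem}

Every projective manifold of dimension $r$ occurs as $S$, and every conical isolated symplectic singularity occurs as $W$, see \ref{ex1} and \ref{ex2}. Part (4) gives a smoothness criterion in the style of Mumford: if the link is a homotopy sphere, then $V$ is smooth.

The second counterpart is a Poisson structure of corank one. It can be treated together with contact forms. A \emph{Jacobi structure} on $U$ consists of a bivector $P$ and a vector field $\xi$ with $[P,P]=2\xi\wedge P$ and $[\xi,P]=0$. We say that it has \emph{maximal rank} if $P^r$ has no zero on $U$. Contact forms are the case in which $\xi\wedge P^r$ has no zero, and Poisson structures are the case $\xi=0$. For $k\ge1$ put
$$
V_{r,k}:=\{(M,t)\in\mathfrak{gl}_{r+1}\times\bbbc:\ \rk M\le1,\ \tr M=t^k\}.
$$
This is an isolated Gorenstein singularity of dimension $2r+1$. The Lie--Poisson bracket, with $t$ as a Casimir function, has maximal rank on it.

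\begin{theorem}\label{B}
Let $(V,0)$ be a non-smooth isolated Gorenstein singularity of dimension $2r+1\ge5$. If $U$ carries a Jacobi structure $(P,\xi)$ of maximal rank, then $\xi\wedge P^r=0$ and $(V,0)\cong(V_{r,k},0)$ for some $k\ge1$.
\end{theorem}

The main tool for \ref{A} is an extension theorem for sections of all powers $\cA^m$, with a bound that is uniform in $m$. It is proved in Section 2 by combining the theorem of van Straten and Steenbrink \cite{SS} with Bogomolov's covering trick and with Deligne's theorem that logarithmic forms are closed. In Section 3 we deduce \ref{A}. The argument with the Reeb field used there is that of \cite{CF}. Contact varieties with rational singularities and a Cartier contact bundle have been studied by \'Smiech \cite{Sm}.

Section 4 constructs formal first integrals on singularities of depth $\ge3$. The method goes back to Malgrange \cite{Ma}; see \cite{CL} for complete intersections and \cite{CS} for log terminal threefolds. Section 5 contains the proof of \ref{B}. It uses Namikawa's theory of Poisson deformations \cite{Na} and two recent preprints, by Xu and Zhuang \cite{XZ} and by D.~Li and Y.~Li \cite{LL}.

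Our results are local. Smooth contact Fano varieties are now known to be homogeneous (see the account \cite{Fu} of the work of OpenAI and of Hu, Liu and Wan). We do not solve the corresponding global problem for singular varieties.

\section{Pfaffian forms and their powers}

Throughout, $V$ is a small contractible Stein representative of a normal isolated singularity of dimension $n\ge3$. We fix a projective resolution $\pi:X\to V$ which is an isomorphism over $U$ and for which $E=\pi^{-1}(0)=\bigcup E_i$ is an SNC divisor. We write $\cI:=\cO_X(-E)$, and $\Omega^p_X\langle E\rangle$ for the sheaf of logarithmic forms. Square brackets denote reflexive hulls.

We first collect what we need about differential forms.

\begin{theorem}\label{facts}
\begin{enumerate}
\item {\em (\cite{SS})} For $p\le n-2$ every holomorphic $p$-form on $U$ extends to $X$.
\item {\em (\cite[2.1]{CF})} If $(V,0)$ is rational and $p\ge1$, every holomorphic $p$-form on $U$ extends to a section of $\cI\Omega^p_X\langle E\rangle$.
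\item For $p=1$ the conclusion of {\em (2)} holds whenever $\depth\cO_{V,0}\ge3$.
\item {\em (\cite{KS})} Reflexive differential forms have a functorial pull-back under holomorphic maps between complex spaces with rational singularities. It agrees with the usual one on K\"ahler differentials.
\end{enumerate}
\end{theorem}

\begin{proof}
Only (3) needs a comment. We have $H^1(X,\cO_X)\cong H^1(U,\cO_U)=0$. The exponential sequence gives $H^1(E,\bbbc)=H^1(X,\bbbc)=0$. By \cite[2.2]{CF} the space $H^0(\Omega^1_X/\cI\Omega^1_X\langle E\rangle)$ equals $F^1H^1(E,\bbbc)$, so it vanishes. Now use (1).
\end{proof}

The next lemma is the argument of \cite[3.5]{CF}.

\begin{lemma}\label{reeb}
Let $(Y,y)$ be a rational singularity, or an isolated singularity of depth $\ge3$. Let $\eta$ be a reflexive $1$-form and $\delta$ a derivation with $\delta(\fm_y)\subseteq\fm_y$. Then $\eta(\delta)\in\fm_y$.
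\end{lemma}

\begin{proof}
Take a functorial resolution on which the fibre over $y$ is an SNC divisor, and let $G$ be a component of this fibre. The field $\delta$ lifts to a field tangent to $G$. By \ref{facts} (3) or (4) the form $\eta$ extends, and it pulls back to zero on $G$. Hence $\eta(\delta)$ vanishes on $G$.
\end{proof}

Note that every derivation of a non-smooth isolated singularity preserves the maximal ideal.

Now let $\cA\subseteq\Omega^1_U$ be a line subbundle. As $n\ge3$, the direct images $\cA^{[m]}$ of its powers are coherent on $V$ \cite{Si}. A non-zero section of $\cA$ extends to a $1$-form on $X$. Let $\cB\subseteq\Omega^1_X\langle E\rangle$ be the saturation of the subsheaf generated by this form. It is an invertible sheaf with $\cB|U=\cA$.

\begin{proposition}\label{ext}
For all $m\ge1$ we have $\pi_*(\cB^m)=\cA^{[m]}$.
\end{proposition}

\begin{proof}
By Bertini's theorem, $\cA^{[m]}$ is generated near $0$ by sections $s$ whose zero scheme on $U$ is smooth. It suffices to extend such a section.

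The space $U'$ of $m$-th roots of $s$ in the total space of $\cA$ is smooth. It extends to a finite normal cover $V'\to V$, which therefore has isolated singularities. The tautological section of $\cA$ on $U'$ gives a holomorphic $1$-form $a$. By \ref{facts} (1) this form extends to any resolution $X'$ of $V'$. Choose $X'$ so that there is a morphism $h:X'\to X$. Then $h^*s=a^m$ as symmetric differentials.

Let $G\subset X'$ be a prime divisor dominating $E_i$. Near a general point of $G$ we have $h^*\Omega^1_X\langle E\rangle=\Omega^1_{X'}\langle G\rangle$. Hence $s$ has no pole along $E_i$ as a section of $S^m\Omega^1_X\langle E\rangle$. At a general point of $E_i$ the sheaf $\cB^m$ is a subbundle of this bundle, so $s$ is a section of $\cB^m$.
\end{proof}

Assume now that $n=2r+1$ and that $\cA$ is a contact structure. The rule $b^{r+1}\mapsto b\wedge(db)^r$ defines a map $\cB^{r+1}\to\omega_X(E)$ which is an isomorphism over $U$. Thus
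$$
\omega_X(E)\cong\cB^{r+1}(Z)
$$
with an effective divisor $Z$ supported on $E$. The following proposition provides the uniform bound.

\begin{proposition}\label{gap}
If $E_i$ is not a component of $Z$, there is $\varepsilon_i>0$ such that, for every $m\ge 1$, all sections of $\cB^m$ near $E$ vanish to order at least $\varepsilon_im$ along $E_i$.
\end{proposition}

\begin{proof}
Put $D:=(E-E_i)|E_i$ and consider the residue sequence
$$
0\to\Omega^1_{E_i}\langle D\rangle\to\Omega^1_X\langle E\rangle|E_i\to\cO_{E_i}\to0 .
$$
It gives a map $\rho:\cB|E_i\to\cO_{E_i}$. The exterior derivative descends to $\Omega^\bullet_X\langle E\rangle|E_i$. By assumption, the restriction $\beta$ of a local generator of $\cB$ satisfies $\beta\wedge(d\beta)^r\ne0$.

If $\rho$ were zero, then $\beta\wedge(d\beta)^r$ would be a logarithmic $(2r+1)$-form on the $2r$-dimensional manifold $E_i$, and so it would vanish. Hence $\rho\ne0$.

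Suppose that $\rho$ is an isomorphism. Then $\beta$ can be chosen to be a global section of $\Omega^1_X\langle E\rangle|E_i$. Let $N$ be the normal bundle of $E_i$. The complex $\Omega^\bullet_X\langle E\rangle|E_i$ is the complex of $\bbbc^*$-invariant forms on $\bbbp(N\oplus\cO)$ with logarithmic poles along the two obvious sections and along the preimage of $D$. Global logarithmic forms on a projective manifold are closed \cite[3.2.14]{De}. So $d\beta=0$, which is again a contradiction.

Thus $\cB^{-1}|E_i$ is given by a non-zero effective divisor, and $\cB\cdot C<0$ for a general complete intersection curve $C\subset E_i$. Let $s$ be a non-zero section of $\cB^m$ with order $a$ along $E_i$. The divisor of $s$ is $aE_i+D'$, where $D'$ is effective and does not contain $C$. Hence
$$
a\,(E_i\cdot C)\le m\,(\cB\cdot C)<0 .
$$
It follows that $E_i\cdot C<0$, and we can take $\varepsilon_i=(\cB\cdot C)/(E_i\cdot C)$.
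\end{proof}

\section{Contact structures}

In this section $\cA$ is a contact structure on $U$.

\begin{proposition}\label{fg}
The algebra $\bigoplus_m\omega_V^{[m]}$ is finitely generated. Its $\Projan$ is a log terminal space $Y$, and $g:Y\to V$ is an isomorphism over $U$ which contracts no divisor. The divisor $K_Y$ is $g$-ample.
\end{proposition}

\begin{proof}
Choose a rational number $0<\varepsilon<1$ below all the $\varepsilon_i$ of \ref{gap}. By \ref{ext}, a section of $\omega_V^{[m]}=\cA^{[(r+1)m]}$ extends to a section of $\cB^{(r+1)m}$. Regarded as a section of $\omega_X(E)^m$, it vanishes to order at least $\varepsilon m$ along every $E_i$. This is clear for the components of $Z$, and for the others it is \ref{gap}. So with $\Delta:=(1-\varepsilon)E$ we have
$$
\omega_V^{[m]}=\pi_*\cO_X(\lfloor m(K_X+\Delta)\rfloor)\quad\mbox{for all }m\ge0 .
$$
By \cite[3.8]{Ar} we may take $V$ and $\pi$ to be algebraic. The pair $(X,\Delta)$ is klt. By \cite[Theorem 1.2]{BCHM} the algebra is finitely generated, and $Y$ underlies the log canonical model $(Y,\Delta_Y)$ of $(X,\Delta)$ over $V$, which is klt. By \cite[6.2]{KM} the map $g$ is small. Hence $\Delta_Y=0$.
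\end{proof}

The reflexive extension of $\cA$ to $Y$, again denoted by $\cA$, is $\bbbq$-Cartier since $\cA^{[r+1]}\cong\omega_Y$. For $y\in Y$ let $(\tilde Y,\tilde y)\to(Y,y)$ be its index one cover. This cover is cyclic and \'etale over $U$, and $\tilde Y$ is log terminal, hence rational. The pull-back of $\cA$ is generated by a reflexive $1$-form $\eta$. As $\eta\wedge(d\eta)^r$ has no zero in codimension one, $\eta$ is a contact form on the whole regular part of $\tilde Y$.

\begin{lemma}\label{prod}
We have $(\tilde Y,\eta)\cong(\bbbc\times W,dz+\lambda)$, where $(W,d\lambda)$ is a symplectic singularity or a smooth symplectic germ.
\end{lemma}

\begin{proof}
The Reeb field $\delta$, defined by $\eta(\delta)=1$ and $\iota_\delta d\eta=0$, extends to a derivation because $\tilde Y$ is normal. By \ref{reeb} it does not preserve the maximal ideal. Its flow therefore gives a splitting $\tilde Y\cong\bbbc\times W$ with $\delta=\partial/\partial z$. The form $\lambda:=\eta-dz$ is killed by $\iota_\delta$ and by the Lie derivative along $\delta$, so it comes from the regular part of $W$. There $d\lambda$ is non-degenerate. Since $W$ is rational, $d\lambda$ extends to a resolution by \ref{facts} (4).
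\end{proof}

Call an irreducible subvariety $T\subseteq S$ \emph{isotropic} if, near a general point of $T$, the pull-back of $\eta$ to the preimage of $T$ is zero. The pull-back is taken in the sense of \ref{facts} (4).

\begin{lemma}\label{iso}
Every irreducible subvariety $T\subseteq S$ of dimension $\ge2$ is isotropic.
\end{lemma}

\begin{proof}
Choose $m$ such that $\cA^{[m]}$ is invertible and $g$-very ample. Take general sections $s_0,\dots,s_N$ which generate this sheaf and embed $S$, and let $D_j$ be their divisors. Let $Y'\to Y$ be the normalized cover obtained by extracting $m$-th roots $a_j$ of all the $s_j$. The pair $(Y,(1-\frac1m)\sum D_j)$ is klt by Bertini's theorem, so $Y'$ is log terminal \cite[5.20]{KM}.

The $a_j$ are reflexive $1$-forms on $Y'$. Locally $Y'\to Y$ factors through $\tilde Y$, and $a_j=h_j\eta$ with holomorphic functions $h_j$ that have no common zero.

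Let $T'$ be a projective resolution of a subvariety of $Y'$ dominating $T$. The $a_j$ pull back to holomorphic, hence closed, $1$-forms $a'_j$ on $T'$. If $T$ is not isotropic, then one of them, say $a_0'$, is non-zero. From $a'_j=(h_j/h_0)a'_0$ we get $d(h_j/h_0)\wedge a'_0=0$ for all $j$. So the functions $s_j/s_0=(h_j/h_0)^m$ define a map of rank $\le1$ on $T$. They embed a dense open part of $T$, whence $\dim T\le1$.
\end{proof}

\begin{proof}[Proof of \ref{A}]
Let $\Sigma\subseteq S$ be the analytic set of points at which $\tilde Y$ is singular. Its preimage in $\tilde Y$ is $\bbbc\times\Sing W$, and $\eta$ restricts to $dz$ on each line $\bbbc\times\{w\}$. So no component of $\Sigma$ is isotropic. By \ref{iso} we have $\dim\Sigma\le1$, which means that $W$ has at most an isolated singularity. Together with \ref{prod} this proves (1).

A component of $S$ of dimension $\ge2$ is isotropic and is not contained in $\Sigma$. Near a general point it lifts to an isotropic submanifold of a contact manifold, so it has dimension $\le r$. This proves (2).

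Locally $\Sigma$ is the quotient of $\bbbc\times\{0\}$ by a cyclic group, so it is a smooth compact curve. Let $e_p$ be the ramification index of this quotient at $p$. Since $\eta$ restricts to $dz$, on a component $C$ of $\Sigma$ we have
$$
\deg K_C+\sum_p(1-1/e_p)=\cA\cdot C>0 .
$$
This is (3).

If $S$ is a point, then $Y=V$ and $\Sigma$ is empty. So $V$ is the quotient of a smooth germ by a cyclic group of some order $m$, acting freely outside the origin. A suitable generator acts on $\eta$ with weight $1$. The form $d\eta$ is non-degenerate on $\ker\eta$ and also has weight $1$. Hence the remaining weights come in pairs $(a_i,1-a_i)$. In this case clearly $H^2(U,\bbbq)=0$.

Conversely, assume that $H^2(U,\bbbq)=0$. We may suppose that $\pi$ factors through a morphism $p:X\to Y$. Then $H^2(X,\bbbq)$ is spanned by the classes of the $E_i$, so $p^*K_Y$ is numerically equivalent to a divisor $\sum c_iE_i$. This divisor is $p$-exceptional and numerically trivial over $Y$, so it is zero by the negativity lemma \cite[3.39]{KM}. As $K_Y$ is $g$-ample, $S$ contains no curve. This proves (4).
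\end{proof}

\begin{corollary}
If $U$ carries a contact structure, then $R^i\pi_*\cO_X=0$ for $i>r$. If moreover $V$ is Cohen--Macaulay, then it is rational.
\end{corollary}

\begin{proof}
As $Y$ is rational we have $R^i\pi_*\cO_X=R^ig_*\cO_Y$, and this vanishes for $i>\dim S$. If $V$ is Cohen--Macaulay, it also vanishes for $0<i<n-1$.
\end{proof}

Both kinds of components of $S$ occur.

\begin{example}\label{ex1}
Let $S$ be any projective manifold of dimension $r$. Let $A$ be an ample line bundle such that $\Theta_S\otimes A$ is ample. The total space $Y$ of the jet bundle $J^1(A^{-1})$ has its standard contact structure, and $\cA$ is the pull-back of $A$. The dual of the jet bundle is an extension of $\Theta_S\otimes A$ by $A$, so it is ample. Hence the zero section can be contracted to an isolated singularity $V$, and $Y$ is the modification of \ref{A}. For $S=\bbbp^r$ and $A=\cO(1)$ one obtains the cone over $\bbbp^r\times\bbbp^r$ embedded by $\cO(2,1)$.
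\end{example}

\begin{example}\label{ex2}
Let $W=\Spec\bigoplus_kW_k$ be an isolated symplectic singularity with a good $\bbbc^*$-action for which the symplectic form $\omega$ has weight $\ell>0$. With $e$ the Euler field put $\lambda:=\iota_e\omega/\ell$. Let $C$ be a curve of genus $\ge2$ with a line bundle $M$ such that $M^\ell\cong\omega_C$, and put
$$
Y:=\Spec_C\bigoplus_kM^k\otimes W_k .
$$
A local coordinate $z$ on $C$ and an $\ell$-th root of $dz$ trivialize $Y$ over $C$. A change of these choices multiplies both $dz$ and $\lambda$ by the same unit. So the forms $dz+\lambda$ define a contact structure on the complement of the vertex section $C\subset Y$. As $M$ is ample, this section can be contracted to an isolated singularity.
\end{example}

\section{Formal first integrals}

Let $R:=\hat\cO_{V,0}$. On $X$ a hat denotes completion along $E$.

\begin{sit}\label{hom}
Consider a coordinate polydisc centred at a point of $E$ in which $E$ is a union of coordinate hyperplanes. Let $e$ be the Euler field and $\mu_\tau$ the multiplication by $\tau$. The operator
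$$
h(\zeta):=\int_0^1\mu_\tau^*(\iota_e\zeta)\,\frac{d\tau}{\tau}
$$
preserves each complex $\cI^k\Omega^\bullet_X\langle E\rangle$ with $k\ge1$, and there $dh+hd$ is the identity. In particular the complex of sheaves $\hat\cI\hat\Omega^\bullet_X\langle E\rangle$ is exact.
\end{sit}

This gives a formal version of \cite[2.5]{CF}.

\begin{lemma}\label{exact}
If $(V,0)$ is rational, then every closed element of $\Omega_V^{[p]}\otimes R$ is exact for $p=1,2$.
\end{lemma}

\begin{proof}
By \ref{facts} (2) and the theorem on formal functions, $\Omega_V^{[p]}\otimes R$ is the space of global sections of $\hat\cI\hat\Omega^p_X\langle E\rangle$ for $p\ge1$. The case $p=1$ now follows from \ref{hom}. For $p=2$ the obstruction lies in $H^1(\hat\cI)=R^1\pi_*\cI$. This group embeds into $R^1\pi_*\cO_X=0$.
\end{proof}

\begin{proposition}\label{frob}
Assume that $\depth\cO_{V,0}\ge3$. Let $\nu$ be a $1$-form without zeros on $U$ such that $\nu\wedge d\nu=0$. Then there are $t\in\fm_R$ and a unit $u\in R$ with $dt=u\nu$.
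\end{proposition}

\begin{proof}
The Koszul complex of $\nu$ is exact on $U$, and $H^1(U,\cO_U)=0$. So every $2$-form on $U$ whose product with $\nu$ vanishes is the product of $\nu$ with a $1$-form.

We first construct a Godbillon--Vey series $\alpha=\sum_{j\ge0}s^j\nu_j$ of $1$-forms on $U$, with $\nu_0=\nu$ and
$$
d\alpha=\alpha\wedge\alpha' .\leqno(1)
$$
Here $s$ is a formal variable, a prime denotes $\partial/\partial s$, and $d$ acts on the coefficients. For any $\alpha$, the form $\rho:=d\alpha-\alpha\wedge\alpha'$ satisfies $d\rho=\alpha\wedge\rho'-\rho\wedge\alpha'$. Suppose that $\rho=s^k\rho_k+\cdots$. Then $\nu\wedge\rho_k=0$: for $k=0$ this is the hypothesis, and for $k>0$ it follows from the coefficient of $s^{k-1}$ in the last identity. Write $\rho_k=(k+1)\,\nu\wedge\nu_{k+1}$. Adding $s^{k+1}\nu_{k+1}$ to $\alpha$ removes $\rho_k$, and induction gives (1).

By \ref{facts} (3) all $\nu_j$ are sections of $\cI\Omega^1_X\langle E\rangle$. On a polydisc as in \ref{hom} we now solve
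$$
dG=\alpha\,(1+G'),\qquad G\in\hat\cI[[s]] .\leqno(2)
$$
A solution must satisfy $G=h(\alpha(1+G'))$. The operator $G\mapsto h(\alpha G')$ raises the $\cI$-adic order, so this equation has exactly one solution $G$. Put $\epsilon:=dG-\alpha(1+G')$. Then $h(\epsilon)=0$, and (1) gives $d\epsilon=\alpha\wedge\epsilon'$. Hence $\epsilon=h(\alpha\wedge\epsilon')$. This operator also raises the $\cI$-adic order, so $\epsilon=0$.

By uniqueness the local solutions of (2) glue along $E$. The theorem on formal functions gives $G\in\fm_R[[s]]$. Setting $s=0$ in (2) we obtain $dt=u\nu$ with $t:=G(0)$ and $u:=1+G'(0)$.
\end{proof}

\section{Jacobi singularities}

\begin{sit}\label{setup}
Let $(V,0)$ and $(P,\xi)$ be as in \ref{B}. Contracting a generator of $\omega_V$ with $P^r$ gives a $1$-form $\nu$ without zeros on $U$. Its kernel $F\subset\Theta_U$ is the image of $P$, and $P$ is inverse to a non-degenerate form $\sigma\in H^0(U,\Lambda^2F^\vee)$. Put $f:=\nu(\xi)\in\cO_{V,0}$. We write $d_F$ for differentiation along $F$.

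We use the Jacobi identities only through two standard consequences \cite{GL}. First, for the appropriate sign of $\sigma$,
$$
d\nu|F=f\sigma .\leqno(*)
$$
Second, if $f=0$, then the leaves of $F$ are locally conformally symplectic. That is, $d_F\sigma=\vartheta\wedge\sigma$ for some $\vartheta\in H^0(U,F^\vee)$ with $d_F\vartheta=0$.
\end{sit}

We will twice use the following observation from \cite{Be}. A normal isolated singularity of dimension $2r\ge4$ with a non-degenerate $2$-form on its regular part is rational. Indeed, by \ref{facts} (1) the $r$-th power of the form is a generator of the canonical sheaf which extends to a resolution.

\begin{proposition}\label{integrable}
We have $f=0$.
\end{proposition}

\begin{proof}
By \ref{reeb} we have $f(0)=0$. Assume that $f\ne0$, and let $D$ be its reduced zero set.

\emph{Step 1: $D\cap U$ is a connected smooth hypersurface tangent to $F$.}
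Locally on $U$ we can write $(*)$ as $d\nu=f\tilde\sigma+\nu\wedge\gamma$, where $\tilde\sigma$ extends $\sigma$. Differentiating and restricting to $F$ shows that $d_Ff\wedge\sigma$ is divisible by $f$. As $r\ge2$, multiplication by $\sigma$ is a fibrewise injection $F^\vee\to\Lambda^3F^\vee$. So $d_Ff$ is divisible by $f$.

Hence the vector fields in $F$ are tangent to $D\cap U$, and so also to its singular locus. That locus has dimension $<2r$ and must be empty. By Grothendieck's connectedness theorem \cite[XIII, 2.1]{SGA}, the punctured zero set of a function on a normal germ of dimension $\ge3$ is connected. So $D\cap U$ is connected, and the divisor of $f$ is $kD$ for some $k\ge1$.

\emph{Step 2: $D$ is a Cartier divisor.}
The local $k$-th roots of $f$ form an \'etale cover $U'\to U$. The conormal bundle of $D\cap U$ is generated by $\nu$, and $f$ induces a generator $c\,\nu^k$ of its $k$-th power. The unit $c$ extends to the normalization of $D$, and so it has a $k$-th root. Thus the cover is trivial over $D\cap U$. Each component of $U'$ is a punctured normal germ, so the preimage of $D$ in it is connected. Therefore each component has degree one, and $f$ is a $k$-th power.

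It follows that $D$ is an isolated Gorenstein singularity. It carries the non-degenerate form $\sigma$, so it is rational.

\emph{Step 3.}
Let $t$ be an equation of $D$ such that $d_Ft$ is divisible by $t^j$, where $1\le j\le k$. For $j=1$ any equation will do. Modulo $t^j$ the form $dt$ is a multiple of $\nu$. As $H^1(U,\cO_U)=0$, the factor lifts to a function $v$ on $V$. So
$$
dt=v\nu+t^j\beta
$$
with a $1$-form $\beta$ on $U$. The function $v$ has no zero on $D\cap U$, so it is a unit. Differentiate this identity and restrict it to $F$. Since $dt\wedge\beta$ vanishes on $F$, we get
$$
t^j\,d\beta|F=-vf\sigma .
$$
If $j<k$, then $\beta$ restricts to a closed form on $D\cap U$. By \cite[2.5]{CF} this restriction is $dq$ for a function $q$, which we extend to $V$. Replace $t$ by $te^{-q}$ if $j=1$, and by $t-t^jq$ if $j>1$. Then $d_Ft$ is divisible by $t^{j+1}$.

So we may assume that $j=k$. Then $d\beta|F$ is non-degenerate, and $\nu\wedge(d\beta)^r$ generates $\omega_V$. With respect to this generator, $(d\beta)^r$ corresponds to a vector field $\delta$ with $\nu(\delta)=1$. This contradicts \ref{reeb}.
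\end{proof}

By $(*)$ the form $\nu$ is now integrable. Let $t\in R=\hat\cO_{V,0}$ be as in \ref{frob}, and put $R_0:=R/tR$. Derivations and forms on complete local rings are understood to be continuous. The form $dt$ has no zero on the punctured spectrum of $R$. So $R_0$ is a non-regular isolated Gorenstein singularity of dimension $2r$, and $F$ restricts to the tangent sheaf of its punctured spectrum.

We will use the following results. A \emph{conical symplectic variety} is an affine variety with symplectic singularities and a good $\bbbc^*$-action for which the symplectic form has positive weight.

\begin{theorem}\label{cited}
\begin{enumerate}
\item {\em (\cite[6.2]{XZ})} An algebraic symplectic singularity, together with its form, is formally isomorphic to the vertex of a conical symplectic variety.
\item {\em (\cite[5.5, 5.6]{Na})} A conical symplectic variety $W$ has a universal Poisson deformation $\cW\to H$ over an affine space, which is $\bbbc^*$-equivariant with positive weights. If some fibre is smooth, then $W$ has a projective symplectic resolution.
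\item {\em (\cite{LL})} A non-smooth isolated algebraic symplectic singularity of dimension $2r\ge4$ with a projective symplectic resolution is analytically isomorphic to the vertex of
$$
N_r:=\{M\in\mathfrak{sl}_{r+1}:\rk M\le1\}.
$$
\end{enumerate}
\end{theorem}

\begin{lemma}\label{conical}
After multiplication of $\sigma$ by a unit of $R$, its inverse is a Poisson bracket on $R$ with Casimir element $t$. As a Poisson algebra, $R_0$ is then the completion of a conical symplectic variety $W$ at its vertex.
\end{lemma}

\begin{proof}
By \cite[3.8]{Ar} we have $R_0=\hat\cO_{W_1,0}$ for an algebraic variety $W_1$. A sufficiently close algebraic approximation of the restriction of $\sigma$ is non-degenerate. So $W_1$ is rational at $0$, and \ref{exact} applies to $R_0$.

The restriction of $\vartheta$ to $t=0$ is closed, hence exact. So $\vartheta=d_Fq_0+t\vartheta_1$ with $q_0\in R$, and $\vartheta_1$ is again $d_F$-closed. Repeating this we find $q=\sum t^jq_j$ with $\vartheta=d_Fq$. Then $e^{-q}\sigma$ is $d_F$-closed, which is the first assertion.

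By \ref{exact} the resulting symplectic form on $R_0$ equals $d\hat\lambda$ for a formal reflexive $1$-form $\hat\lambda$. Choose an algebraic reflexive form $\lambda$ with $\hat\lambda-\lambda\in\fm^3\Omega^{[1]}$. The forms $\omega_\tau:=d\lambda+\tau\,d(\hat\lambda-\lambda)$ are non-degenerate for all $\tau$. The vector fields $\delta_\tau$ defined by $\iota_{\delta_\tau}\omega_\tau=\lambda-\hat\lambda$ lie in $\fm^2\Der(R_0)$. So their flow is defined on $R_0$, and as in Moser's argument it carries $d\hat\lambda$ to $d\lambda$. Now apply \ref{cited} (1) to $(W_1,d\lambda)$.
\end{proof}

\begin{lemma}\label{versal}
There is an arc $\gamma:\Spec\bbbc[[t]]\to H$ through $0$ such that $R$ is isomorphic over $\bbbc[[t]]$ to the completion $R_\gamma$ of $\gamma^*\cW$ at the vertex.
\end{lemma}

\begin{proof}
Let $W^\circ:=W\setminus\{0\}$, which is smooth, and let $\hat W^\circ$ be the punctured spectrum of $R_0$. Suppose that we have an arc $\gamma$ and a Poisson isomorphism $R/t^k\cong R_\gamma/t^k$. For $k=1$ this is \ref{conical}.

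On affine open subsets of $\hat W^\circ$ the isomorphism lifts to an isomorphism of algebras modulo $t^{k+1}$, because $T^1$ is supported at the vertex. The differences of these lifts are vector fields, and the differences of the two brackets are bivector fields. Identifying polyvector fields with forms, we obtain a class in the hypercohomology group $\mathbb H^2(\hat W^\circ,\Omega^{\ge1})$. If this class vanishes, the lifts can be corrected to a Poisson isomorphism modulo $t^{k+1}$ on $\hat W^\circ$. This extends over the vertex since $\depth R_0\ge2$.

As $W$ is Cohen--Macaulay of dimension $\ge4$, its first order Poisson deformations are those of $W^\circ$. So $T_0H=\mathbb H^2(W^\circ,\Omega^{\ge1})$. Adding $t^kc$ to $\gamma$, with $c\in T_0H$, changes our class by the image of $c$. It is therefore enough to show that
$$
\mathbb H^2(W^\circ,\Omega^{\ge1})\to\mathbb H^2(\hat W^\circ,\Omega^{\ge1})
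$$
is surjective.

For $q>0$ the modules $H^q(W^\circ,\Omega^p)$ are supported at the vertex, so completion does not change them. For $q=0$ completion replaces the direct sum of the weight spaces by their product. Let $Q^p$ be the quotient of this product by the sum. The cone of the comparison map is thus the complex $Q^{\ge1}$. The Lie derivative along the Euler field is invertible on each $Q^p$. By Cartan's formula $Q^{\ge1}$ is exact in degree $2$, which gives the surjectivity.

We obtain compatible isomorphisms modulo all powers of $t$, and pass to the limit.
\end{proof}

\begin{proof}[Proof of \ref{B}]
The equation $\xi\wedge P^r=0$ is \ref{integrable}.

Let $\Sigma\subset\cW$ be the locus where $\cW\to H$ is not smooth. It is closed and $\bbbc^*$-invariant, and it meets $W$ only in the vertex. So it is finite over $H$. If it mapped onto $H$, then by \ref{versal} the map $\Spec R\to\Spec\bbbc[[t]]$ would have a critical point other than the closed point. But the punctured spectrum of $R$ is regular, and $dt$ has no zero on it. Hence the general fibre of $\cW\to H$ is smooth. By \ref{cited} (2) and (3), $R_0$ is the completion of $N_r$ at its vertex.

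We can now forget the Poisson structure. The projective tangent cone of $N_r$ is the variety of point-hyperplane flags in $\bbbp^r$, which has $b_2=2$. By \cite[5.1]{CF} the space $T^1_{N_r,0}$ is one-dimensional.

Consider the deformation $t:V_{r,1}\to\bbbc$ of $N_r$. On $V_{r,1}$ we have $M^2=tM$. So the trace-free part $M_0$ of $M$ satisfies
$$
M_0^2\equiv\tfrac{r-1}{r+1}\,tM_0\pmod{t^2}.
$$
If this deformation were trivial to first order, it would be equivariantly so under $SL_{r+1}\times\bbbc^*$. The trivialization would then be a translation of $M_0$ by $t$ times an invariant element of $\mathfrak{sl}_{r+1}$, and this element is zero. We would get $M_0^2\equiv0\pmod{t^2}$, which is false since $r\ge2$. So $V_{r,1}\to\bbbc$ is the semiuniversal deformation of $N_r$.

Consequently $R$ is induced from this deformation by a power series in $t$ without constant term. The series is non-zero because $R$ has an isolated singularity. After a change of the parameter it equals $t^k$ for some $k\ge1$. Thus $(V,0)$ and $(V_{r,k},0)$ are formally isomorphic, and by Artin's approximation theorem they are isomorphic.
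\end{proof}

\begin{remark}
(1) Passing to the index one cover, we see that a log terminal isolated singularity of dimension $2r+1\ge5$ with a Jacobi structure of maximal rank is a cyclic quotient of a smooth germ or of some $V_{r,k}$.

(2) There is no such list in dimension $3$. On any isolated Gorenstein threefold singularity, a function without critical points on $U$ defines a Poisson structure of maximal rank.
\end{remark}

Two questions remain open. We have not been able to weaken the Gorenstein hypothesis in \ref{B} to normality, with finite quotients added to the list. We also do not know whether \ref{fg} holds for all contact varieties that are smooth in codimension two. The proof of \ref{ext} carries over to that case, but the proof of \ref{gap} uses that the $E_i$ are compact.

\end{document}
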